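\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\LL}{\mathbb L^2}
\newcommand{\Lp}{\mathbb L^2_{\rm pot}}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Ambrosio--Tortorelli functionals on stationary graphs]{Finite-difference Ambrosio--Tortorelli functionals on general stationary random graphs}
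\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-difference discretizations of the Ambrosio--Tortorelli functional whose mesh size is proportional to the elliptic parameter. Bach, Cicalese and Ruf proved $\Gamma$-convergence to the Mumford--Shah functional on stationary, ergodic and isotropic lattices with neither clusters nor large holes. We remove these geometric hypotheses. On every connected, stationary, ergodic and isotropic random graph in $\R^d$, $d\ge2$, that satisfies a moment condition on degrees and edge lengths, the $\Gamma$-limit exists almost surely and is either a Mumford--Shah functional or zero. The first alternative holds exactly when a surface tension is positive. We verify it, in every dimension, for the Poisson--Delaunay graph and for the infinite cluster of every supercritical random geometric graph. We also prove an anisotropic homogenization theorem, in which the second moment required of the edge lengths cannot be lowered.
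\end{abstract}
\maketitle

\section{Introduction}
A basic variational model in image segmentation and in anti-plane brittle fracture is the Mumford--Shah functional
\begin{equation}\label{MS}
c_1\int_D|\nabla u|^2\,dp+c_2\Hd(S_u),
\end{equation}
where $D\subset\R^d$ and $S_u$ is the jump set of $u$ (see \cite{AFP}). Since $S_u$ is unknown, computations are usually carried out on the elliptic regularization of Ambrosio and Tortorelli \cite{AT},
\[
\int_Dv^2|\nabla u|^2\,dp+\frac\beta2\int_D\frac{(1-v)^2}{\e}+\e|\nabla v|^2\,dp,
\]
which must in turn be discretized. On the square lattice, a mesh size comparable to $\e$ leads to an anisotropic surface energy \cite{BBZ}.

Bach, Cicalese and Ruf \cite{BCR}, building on work of Ruf \cite{Ruf}, recovered \eqref{MS} at this mesh size by using a stationary, ergodic and isotropic random lattice. Their lattices are uniformly regular. The points have a deterministic minimal distance, holes and edges have a deterministic maximal size, and all Voronoi neighbors interact. The random parking process has these properties, but the Poisson process does not.

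Several results on Poisson clouds have appeared since. Braides and Piatnitski \cite{BP} homogenized the nearest-neighbor perimeter energy in the plane. Braides and Caroccia \cite{BC} treated the planar Dirichlet energy with a sufficiently large interaction radius; see also the compactness theorem in \cite{Car}. Caroccia, Chambolle and Slep\v cev \cite{CCS} obtained Mumford--Shah limits on random geometric graphs in which the number of neighbors diverges. For linear problems, Faggionato \cite{Fag} proved homogenization on general ergodic point processes under second moment conditions. In the continuum, \cite{PSZ} deals with free-discontinuity energies in domains with uniformly separated random holes. We know of no Mumford--Shah limit on Poisson graphs of bounded mean degree, even in the plane.

Here we determine the limit on any connected, stationary, ergodic and isotropic graph with
\[
\E\sum_{x\in[0,1)^d}\deg(x)\big(\deg(x)^2+r(x)^2\big)<\infty,
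\]
where $r(x)$ is the length of the longest edge at the vertex $x$. Our main result (Theorem \ref{t.iso}) is a dichotomy. If a surface tension $c_2$ is positive, the discrete functionals are equicoercive on uniformly bounded functions and $\Gamma$-converge to \eqref{MS}, with $c_1$ the effective conductivity of the graph. If $c_2=0$, they $\Gamma$-converge to zero. We add some comments.
\begin{enumerate}
\item[(i)] No mixing condition or quantitative isoperimetric inequality is assumed.
\item[(ii)] We prove $c_2>0$ for the Delaunay graphs of Poisson and Ginibre processes, for random geometric graphs down to the percolation threshold, and for the lattices of \cite{BCR} (Theorem \ref{t.ex}).
\item[(iii)] Without isotropy, positivity of the surface tension in all directions is necessary and sufficient for a coercive free-discontinuity limit (Theorem \ref{t.hom}). It follows neither from moment bounds nor from positivity of the conductivity (Proposition \ref{p.sharp}).
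\item[(iv)] For anisotropic graphs with degenerate surface tension we do not identify the limit on all functions. We do not claim that the third moment of the degree is optimal.
\end{enumerate}

Let us describe the proof. The separation of bulk and surface effects in \cite{GP,Ruf,BCR} starts from uniformly coercive energies. In our setting we must show by other means that a small amount of cracking cannot lower the conductivity. We introduce the space $\cZ$ of stationary gradient fields whose potentials become sublinear after cuts of negligible cost. The main step (Lemma \ref{l.key}) shows that a flux orthogonal to $\cZ$ is almost orthogonal to the gradient of every compactly supported test function with cheap cracks. This one estimate gives compactness, the $SBV$ regularity of limits and the sharp bulk bound. The surface tension is defined by integrating cut costs over level sets, in the spirit of \cite{CT09}. For its lower bound we adapt the coarea argument of \cite[Lemma 4.11]{BCR}.

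Section \ref{s.prel} fixes the setting and Section \ref{s.res} states the results. Section \ref{s.sep} contains the estimates on interfaces and fluxes, Section \ref{s.hom} the proof of $\Gamma$-convergence, and Section \ref{s.ex} the examples.

\section{Setting and preliminaries}\label{s.prel}
\subsection{General notation}
Let $d\ge2$ and let $D\subset\R^d$ be a bounded open Lipschitz set. A set is \emph{regular} if it is bounded and Borel and its boundary is Lebesgue-null. We write $\ell_\xi(x)=\xi\cdot x$, and $\alpha_{d-1}$ for the volume of the unit ball of $\R^{d-1}$. For $BV$ and $SBV$ we follow \cite{AFP}. The space $GSBV^2(D)$ consists of the $u\in L^1(D)$ whose truncations are in $SBV(D)$ and which satisfy $\nabla u\in L^2(D)$ and $\Hd(S_u)<\infty$.

\subsection{Stationary graphs}
Let $(\tau_i)_{i\in\Z^d}$ be an ergodic measure preserving action on a complete probability space. We consider a random graph $G=(\cL,\mathcal E)$ with a measurably enumerated, locally finite vertex set $\cL\subset\R^d$ and a symmetric set $\mathcal E\subset\cL^2$ of edges, such that $G\circ\tau_i=G+i$. It is \emph{isotropic} if $RG$ has the law of $G$ for all $R\in SO(d)$. We write $x\sim y$ for $(x,y)\in\mathcal E$, and $r(x)=\max_{y\sim x}|y-x|$. Sums over $x$ run over vertices. Our standing assumption is that $G$ is a.s.\ nonempty and connected, and
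\begin{equation}\tag{H}\label{H}
\E\sum_{x\in[0,1)^d}\deg(x)\big(\deg(x)^2+r(x)^2\big)<\infty .
\end{equation}

A random function $q$ of the vertices is \emph{stationary} if $q(\tau_i\omega,x+i)=q(\omega,x)$. Its mean is $\bar q=\E\sum_{x\in[0,1)^d}q(x)$, and it is \emph{integrable} if $|q|$ has finite mean. Stationarity of functions of edges is defined likewise. For these, $\sum_yq(x,y)$ and $\sum_yq(y,x)$ have the same mean (mass transport).

The edge $(x,y)$ \emph{issues from} $B$ if $x\in B$. Let $B^\circ$ be the set of vertices in $B$ all of whose neighbors are in $B$. We put $\nabla u(x,y)=u(y)-u(x)$, $\nabla_\e=\e^{-1}\nabla$, and
\[
\la g,g'\ra_B=\frac12\sum_{x\in B}\sum_{y\sim x}g(x,y)g'(x,y),\qquad
\la g,g'\ra_{\e,B}=\e^d\la g,g'\ra_{B/\e},
\]
with corresponding norms. A function of the vertices multiplies a function of the edges through the initial vertex. In rescaled expressions a function $\psi$ on $\R^d$ is evaluated at $\e x$.

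Let $\LL$ be the Hilbert space of stationary antisymmetric functions of the edges with the product $\la g,g'\ra=\E\la g,g'\ra_{[0,1)^d}$. By \eqref{H}, $\nabla\ell_\xi\in\LL$. Let $\Lp$ be the closure of the gradients of bounded stationary functions. By mass transport, $j\perp\Lp$ if and only if a.s.\ $\sum_{y\sim x}j(x,y)=0$ for all $x$.

\subsection{Discrete functionals and cuts}
Fix $a>0$ and $b\ge0$. For $u:\cL\to\R$ and $v:\cL\to[0,1]$ let
\[
F_\e(u,v)=\frac12\sum_{\substack{(x,y)\in\mathcal E\\ \e x,\e y\in D}}\Big(\e^{d-2}v(x)^2|\nabla u|^2+b\,\e^{d-1}|\nabla v|^2\Big)+a\,\e^{d-1}\sum_{\e x\in D}(1-v(x))^2 .
\]
The functional of \cite{BCR} corresponds to $a=b=\beta/2$. Let $\tilde u$ be equal to $u(x)$ on $\e\mathcal C(x)$, where $\mathcal C(x)$ is the Voronoi cell of $x$. Through this interpolation, $F_\e$ is a functional on $L^1(D)\times L^1(D)$, equal to $+\infty$ on all other pairs. It decreases under truncation of $u$.

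For $z:\cL\to[0,1]$, which plays the role of $1-v$, set
\[
s_x(z)=az(x)^2+\frac b2\sum_{y\sim x}|\nabla z|^2,\qquad \cS(z)=\sum_xs_x(z),\qquad \cS_\e(z;B)=\e^{d-1}\sum_{\e x\in B}s_x(z),
\]
and $\cS_\e(z)=\cS_\e(z;\R^d)$. We say that $z$ \emph{cuts} $(x,y)$ if $z(x)=z(y)=1$. We write $\nabla^zu$ for the function equal to $0$ on cut edges and to $\nabla u$ on the others. For a finite set $J$ of edges let
\[
\cp(J)=\inf\{\cS(z): z\text{ is finitely supported and cuts every edge of }J\}.
\]
Since $s_x(z\vee z')\le s_x(z)+s_x(z')$, this capacity is subadditive. Testing with the indicator of the endpoints gives
\[
\cp(J)\le\sum_J\kappa,\qquad \kappa(x,y):=(a+b)(\deg x+\deg y),
\]
and $\E\|\kappa\|^2_{[0,1)^d}<\infty$ by \eqref{H}. For $X:\cL\to\R$ let $J_t(X;B)$ be the set of edges issuing from $B$ with $X(x)\wedge X(y)\le t<X(x)\vee X(y)$, and put
\begin{equation}\label{T}
T(X;B)=\int_\R\cp\big(J_t(X;B)\big)\,dt\le2\la\kappa,|\nabla X|\ra_B .
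\end{equation}

\subsection{Ergodic averages}
\begin{lemma}\label{l.erg}
Let $\mu$ be a stationary random signed measure with $\E|\mu|([0,1)^d)<\infty$, and let $\bar\mu=\E\mu([0,1)^d)$.
\begin{enumerate}
\item[(i)] A.s., $\e^d\mu(B/\e)\to\bar\mu|B|$ for all regular $B$.
\item[(ii)] A.s., $\e^d\int\psi_\e(\e x)\,d\mu(x)-\bar\mu\int\psi_\e\to0$ whenever the $\psi_\e$ are uniformly bounded, are supported in a fixed compact set and satisfy $\e\operatorname{Lip}\psi_\e\to0$.
\item[(iii)] Let $m$ be a stationary random function of bounded Borel sets, subadditive on disjoint sets, with $|m|\le|\mu|$. Put $\gamma=\inf_nn^{-d}\E m([0,n)^d)$. Then a.s.\ $\e^dm(B/\e)\to\gamma|B|$ for all regular $B$. For fixed $B$ the expectations converge too.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the multiparameter ergodic theorem. For (ii), convolve $\mu$ with the normalized indicator of $[0,R)^d$ to get $\mu^R$. This changes the expression by $o(1)$. Now apply (i) to $|\mu^R-\bar\mu\,dx|$, whose mean tends to $0$ as $R\to\infty$ by the mean ergodic theorem.

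For the cubes $[-n,n)^d$, (iii) is the subadditive ergodic theorem \cite{AK}. Given $B$ and $n$, fill $B/\e$ with cubes of a grid $o+n\Z^d$, bound the remainder by $|\mu|$, and average over $o\in\{0,\dots,n-1\}^d$. Part (i) for $\sum_im(i+[0,n)^d)\delta_i$ then gives $\limsup\e^dm(B/\e)\le\gamma|B|$. The same bound for the complement of $B$ in a large cube gives the lower bound. Uniform integrability follows from $|m|\le|\mu|$.
\end{proof}

We apply this lemma only to countably many objects at a time, and discard the corresponding null sets. By (i), the cells $\e\mathcal C(x)$ meeting a compact set have uniformly vanishing diameter.

Sets $A_\e\subset\cL$ are \emph{negligible} in an open set $O$ if $\e^d\#(A_\e\cap K/\e)\to0$ for all compact $K\subset O$. Applying (i) to $|q|\one_{\{|q|>R\}}$ shows that then $\e^d\sum_{A_\e\cap K/\e}|q|\to0$ for every integrable stationary $q$. The choice $q=|\mathcal C(x)|$ gives $\tilde\one_{A_\e}\to0$ in $L^1_{\rm loc}(O)$. The choice $q=\deg$, after discarding the vertices with $r(x)>R$, shows that the neighbors of $A_\e$ are negligible.

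A family of edge sets is \emph{thin} if the sets have $o(\e^{2-d})$ elements, each with an endpoint in $K/\e$ for a fixed compact $K$. By \eqref{H} and (i), for every $\rho>0$,
\begin{equation}\label{thin}
\text{the edges incident to vertices $x\in K/\e$ with $r(x)\ge\rho/\e$ form a thin family.}
\end{equation}
If $u_\e$ is uniformly bounded and $j\in\LL$, the Cauchy--Schwarz inequality shows that
\[
\e^d\sum|\nabla_\e u_\e|^2,\qquad \e^d\sum|j||\nabla_\e u_\e|,\qquad \e^{d-1}\sum\kappa
\]
tend to zero when the sums run over a thin family. So does $\e^d\sum\kappa|y-x|$, because the endpoints are negligible.

\begin{lemma}[Localization]\label{l.loc}
Let $B$ be open and regular, let $K\subset B$ be compact, and let $\cS_\e(z_\e;B)$ be bounded. There is $z'_\e$ supported in $(B/\e)^\circ$ with $\cS_\e(z'_\e)\le\cS_\e(z_\e;B)+o(1)$, which agrees with $z_\e$ at both ends of all edges issuing from $K/\e$ outside a thin family.
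\end{lemma}
\begin{proof}
Take $z'_\e=\eta z_\e\one_{(B/\e)^\circ}$, where $\eta\in C_c^\infty(B;[0,1])$ equals $1$ near $K$. By \eqref{thin} the indicator affects only a thin family. Moreover $\e^{d-1}\|\nabla\eta\|^2_{B/\e}=O(\e)$.
\end{proof}

A sequence $(u_\e,z_\e)$ is \emph{tame} in $O$ if $u_\e$ is uniformly bounded and $\|\nabla^{z_\e}_\e u_\e\|_{\e,K}+\cS_\e(z_\e;K)$ is bounded for each compact $K\subset O$. Then $\{z_\e=1\}$ is negligible in $O$. From now on we abbreviate $\nabla_\e^{z_\e}$ to $\nabla^z_\e$. Let $\varrho_s$ be an even mollifier of radius $s$.

\begin{lemma}[Averaging]\label{l.av}
Let $u_\e$ be uniformly bounded. Assume that $\tilde u_\e$ converges in $L^1_{\rm loc}(O)$, or that $(u_\e,z_\e)$ is tame in $O$. Then there are $R_\e\to\infty$ with $\e R_\e\to0$ such that $\tilde u_\e-\tilde u_\e*\varrho_{\e R_\e}\to0$ in $L^1_{\rm loc}(O)$. For integrable stationary $q$, and $\psi_\e$ as in Lemma \ref{l.erg}(ii) with supports in a compact subset of $O$,
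\[
\e^d\sum_xq(x)u_\e(x)\psi_\e(\e x)-\bar q\int\tilde u_\e\psi_\e\to0 .
\]
\end{lemma}
\begin{proof}
By a diagonal argument, the first claim follows if $\tilde u_\e(\cdot+\e s)-\tilde u_\e\to0$ in $L^1_{\rm loc}(O)$ for each $s\in\R^d$. Only the tame case needs a proof. Call $i\in\Z^d$ good if all vertices whose cells meet $i+[-|s|-1,|s|+1]^d$ are joined by paths inside $i+[-N,N]^d$. By connectedness, the density of the other points tends to zero as $N\to\infty$. For good $i$, the difference on $\e(i+[0,1)^d)$ is at most $C\#\{z_\e=1\}+\sum|\nabla^{z_\e}u_\e|$, both terms being taken in $i+[-N,N]^d$. So the good points contribute $O(\e)$.

Put $\bar u_\e=\tilde u_\e*\varrho_{\e R_\e}$, so that $\e\operatorname{Lip}\bar u_\e\to0$. A vertex at distance at least $2\rho$ from all others has a ball of radius $\rho$ in its cell. The remaining vertices have vanishing density as $\rho\to0$. Hence $\{x:|u_\e(x)-\bar u_\e(\e x)|>\delta\}$ is negligible for each $\delta>0$. We may therefore replace $u_\e$ by $\bar u_\e$ and apply Lemma \ref{l.erg}(ii).
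\end{proof}

\section{Presentation of the results}\label{s.res}
\subsection{The limit densities}
The bulk density is the effective conductivity
\[
f(\xi)=\min_{g\in\Lp}\|\nabla\ell_\xi+g\|^2=\|j_\xi\|^2=\la j_\xi,\nabla\ell_\xi\ra,
\]
where $j_\xi$ is the projection of $\nabla\ell_\xi$ onto $(\Lp)^\perp$. It does not depend on $a$ and $b$. For $\nu\in S^{d-1}$ put
\[
m_\nu(B)=\inf\{T(\ell_\nu+w;B):\supp w\subset B^\circ\}.
\]
An edge issuing from $B$ has no endpoint in $(B')^\circ$ if $B\cap B'=\emptyset$, so $m_\nu$ is subadditive. It is measurable because rational competitors suffice. By \eqref{T} and Lemma \ref{l.erg}(iii), the \emph{surface tension}
\begin{equation}\label{phi}
\varphi(\nu)=\lim_{\e\to0}\frac{m_\nu(B/\e)}{|B/\e|}
\end{equation}
exists a.s. It is deterministic, bounded, even, and independent of the regular set $B$ of positive measure.

\subsection{Homogenization and the Mumford--Shah limit}
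\begin{theorem}\label{t.hom}
Under the standing assumption, $\varphi$ is continuous and the following holds almost surely.
\begin{enumerate}
\item[(a)] If $\varphi>0$ on $S^{d-1}$, then $f$ is positive definite and $F_\e$ $\Gamma$-converges in $L^1(D)\times L^1(D)$ to the functional with domain $GSBV^2(D)\times\{1\}$ given by
\[
F(u,1)=\int_Df(\nabla u)\,dp+\int_{S_u}\varphi(\nu_u)\,d\Hd .
\]
If $F_\e(u_\e,v_\e)$ is bounded and $\tilde u_\e$ is equi-integrable on $D$, then $\tilde u_\e$ is relatively compact in $L^1(D)$.
\item[(b)] If $\varphi(\nu)=0$ for some $\nu$, then $\Gamma\text{-}\lim F_\e(u,1)=0$ for every $u\in L^1(D)$ depending only on $p\cdot\nu$, and the compactness statement in {\rm(a)} fails.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.iso}
Let $G$ in addition be isotropic. Then $f(\xi)=c_1|\xi|^2$ and $\varphi\equiv c_2$ for constants $c_1,c_2\ge0$, and $F_\e$ a.s.\ $\Gamma$-converges in $L^1(D)\times L^1(D)$.
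\begin{enumerate}
\item[(a)] If $c_2>0$, then $c_1>0$ and the limit is \eqref{MS}, with domain $GSBV^2(D)\times\{1\}$.
\item[(b)] If $c_2=0$, the limit is zero, with domain $L^1(D)\times\{1\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
A mesh size equal to $l$ times the elliptic parameter corresponds to $a=\beta l/2$ and $b=\beta/(2l)$. For $b=0$, minimization in $v$ produces a weak-membrane energy \cite[Proposition 3.8]{BCR}. One may also add a fidelity term $\e^d\sum_{\e x\in D}|u(x)-g_\e(x)|^2$, with $g_\e$ uniformly bounded and $\tilde g_\e\to g$ in $L^1(D)$. Minimizers can be taken uniformly bounded, by truncation. So in case (a), by Lemma \ref{l.av}, they converge along subsequences to minimizers of $F+\lambda\int_D|u-g|^2$, where $\lambda$ is the intensity of $\cL$.
\end{remark}

\subsection{Examples and optimality}
The \emph{Delaunay graph} of $\cL$ joins two points when their Voronoi cells share a $(d-1)$-dimensional face.

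\begin{theorem}\label{t.ex}
The standing assumption holds and $\varphi>0$ in the following cases.
\begin{enumerate}
\item[(i)] $G$ is the Delaunay graph of a stationary ergodic point process $\cL$ such that $\#(\cL\cap[0,1)^d)$ has all moments and, for some $c,s>0$,
\begin{equation}\label{void}
\mathbb P(\cL\cap A=\emptyset)\le e^{-c|A|}
\end{equation}
for all finite unions $A$ of disjoint open cubes with sides at least $s$. One may add any stationary edges that preserve \eqref{H}.
\item[(ii)] $G$ is the infinite cluster of the graph that joins the points of a homogeneous Poisson process at distance at most $\rho$, for any supercritical $\rho$.
\end{enumerate}
\end{theorem}

Case (i) contains the ergodic lattices of \cite{BCR}, where the probability in \eqref{void} vanishes for large $s$. It contains the Poisson process. It also contains stationary determinantal processes with Hermitian kernel $K$ and positive intensity, such as the Ginibre process, since $\det(I-K_A)\le e^{-\operatorname{tr}K_A}$.

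\begin{proposition}\label{p.sharp}
\begin{enumerate}
\item[(i)] Both alternatives of Theorem \ref{t.iso} occur.
\item[(ii)] There is a connected stationary ergodic subgraph of $\Z^d$ for which $f$ is positive definite and $\varphi(e_d)=0$.
\item[(iii)] There is a connected stationary ergodic graph that satisfies \eqref{H} with $r^2$ replaced by $r^s$ for every $s<2$, and for which $\Gamma\text{-}\liminf F_\e(\ell_{e_1},1)=+\infty$ a.s.
\end{enumerate}
\end{proposition}

\section{Separation of scales: interfaces and fluxes}\label{s.sep}
\subsection{Flat interfaces}
\begin{lemma}[Upper bound]\label{l.up}
Let $\Pi=\{p\cdot\nu>c\}$ and let $K$ be compact. A.s.\ there are sets $A_\e\subset\cL$ and functions $z_\e$ with the following properties. The set $A_\e$ agrees with $\Pi/\e$ outside a slab $\{|\e x\cdot\nu-c|\le o(1)\}$. The function $z_\e$ cuts all edges issuing from $K/\e$ on which $\nabla\one_{A_\e}\ne0$. Finally,
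\[
\limsup_{\e\to0}\cS_\e(z_\e)\le\varphi(\nu)\Hd(K\cap\partial\Pi).
\]
\end{lemma}
\begin{proof}
Let $\Sigma$ be a bounded, relatively open neighborhood of $K\cap\partial\Pi$ in $\partial\Pi$ with $\Hd$-null relative boundary. For small $\theta$, the cylinder $B=\Sigma+(-\theta,\theta)\nu$ contains $K\cap\{|p\cdot\nu-c|<\theta\}$. Let $W=\ell_\nu+w$ be optimal for $m_\nu(B/\e)$ up to an error $1$. There is $t$ with $|t-c|<\theta-\theta^2$ such that
\[
\e^{d-1}\cp\big(J_{t/\e}(W;B/\e)\big)\le\frac{\e^dT(W;B/\e)}{2\theta(1-\theta)}=\frac{\varphi(\nu)\Hd(\Sigma)}{1-\theta}+o(1).
\]
Put $A_\e=\{W>t/\e\}$. An edge issuing from $K/\e$ with $\nabla\one_{A_\e}\neq0$ either belongs to $J_{t/\e}(W;B/\e)$, up to orientation, or has length at least $\theta^2/\e$. The latter edges form a thin family. A diagonal argument in $\theta$ and $\Sigma$ concludes the proof.
\end{proof}

\begin{lemma}[Lower bound]\label{l.low}
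Fix $\nu$. A.s.\ the following holds for all balls $B=B_\rho(p_0)$, with $\Pi=\{(p-p_0)\cdot\nu>0\}$. If $0\le u_\e\le1$ and $\tilde u_\e\to u$ in $L^1(B)$, then for any $z_\e$
\[
\alpha_{d-1}\varphi(\nu)\le\limsup_{\e\to0}\frac{\cS_\e(z_\e;B)}{\rho^{d-1}}
+C\limsup_{\e\to0}\frac{\|\nabla^z_\e u_\e\|_{\e,B}}{\rho^{d/2-1}}
+C\Big(\rho^{-d}\int_B|u-\one_\Pi|\Big)^{1/3}.
\]
\end{lemma}
\begin{proof}
Replacing $\e$ by $\e/\rho$, we may assume $\rho=1$. We may also assume that the right-hand side is finite. Write $p-p_0=p'+\ell(p)\nu$ with $p'\perp\nu$. For $0<\theta<1/4$ let $V=\{|p'|<1-\theta,\ |\ell|<\theta\}\Subset B$. Take a cut-off $\psi=\psi_1(p')\psi_2(\ell)\in C_c^\infty(V;[0,1])$ with
\[
\psi_1=1\text{ on }\{|p'|<1-2\theta\},\quad|\nabla\psi_1|\le C/\theta,\qquad
\psi_2=1\text{ on }\{|\ell|<\theta-\theta^2\},\quad|\psi_2'|\le C/\theta^2 .
\]
Put $Y=\theta(2u_\e-1)-\ell$ and $W=\ell+\psi Y\one_{(V/\e)^\circ}$. Up to a constant, $W/\e$ is a competitor for $m_\nu(V/\e)$. Hence
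\[
2\theta(1-\theta)^{d-1}\alpha_{d-1}\varphi(\nu)\le\liminf\e^{d-1}T(W;V/\e).
\]
We have $|W|\le\theta$ in $V/\e$. By Lemma \ref{l.loc}, the cut edges with both ends in $V/\e$ therefore contribute at most $2\theta\cS_\e(z_\e;B)+o(1)$. We estimate the other edges linearly, as in \eqref{T}. Outside a thin family they satisfy
\[
|\nabla_\e W|\le(1-\psi(\e y))|y-x|+2\theta|\nabla^z_\e u_\e|+|Y(x)||\nabla_\e\psi|.
\]
By Lemma \ref{l.av} their contribution is in the limit at most
\begin{multline*}
C\int_V(1-\psi)+C\theta\limsup\|\nabla_\e^zu_\e\|_{\e,B}+C\int_V|\theta(2u-1)-\ell||\nabla\psi|\\
\le C\theta^2+C\theta\limsup\|\nabla_\e^zu_\e\|_{\e,B}+\frac C\theta\int_B|u-\one_\Pi|.
\end{multline*}
Divide by $2\theta$ and optimize in $\theta$. If the optimal value exceeds $1/4$, the claim follows from the boundedness of $\varphi$.
\end{proof}

Apply Lemma \ref{l.low} with normal $\nu$ to the sets given by Lemma \ref{l.up} with normal $\nu'$. This gives $\varphi(\nu)\le\varphi(\nu')+C|\nu-\nu'|^{1/3}$, so $\varphi$ is continuous.

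\subsection{Removable fields and the flux estimate}
\begin{definition}
A field $g\in\LL$ belongs to $\cZ$ if a.s.\ $g=\nabla\chi$ for some $\chi:\cL\to\R$, and for every cube $B$ there are $\chi_\e:\cL\to\R$ with
\[
\e\|\chi_\e\|_\infty\to0,\qquad \e^{d-1}\cp\big(\{\text{edges issuing from $B/\e$ with }\nabla\chi_\e\ne g\}\big)\to0 .
\]
\end{definition}

We shall use the following \emph{rounding}. Given $X$, $B$ and $h>0$, there is $X'$ with $|X'|\le h$ and
\begin{equation}\label{round}
\cp\big(\{\text{edges issuing from $B$ with }\nabla X'\ne\nabla X\}\big)\le T(X;B)/h .
\end{equation}
Indeed, for $X'=X-s-h\lceil(X-s)/h\rceil$ these edges lie in $\bigcup_{k\in\Z}J_{s+kh}(X;B)$, and we average over $s\in[0,h)$.

\begin{lemma}\label{l.Z}
$\cZ$ is a closed subspace containing $\Lp$. If $\varphi(\nu)>0$, then $\nabla\ell_\nu\notin\cZ$.
\end{lemma}
\begin{proof}
Linearity follows from the subadditivity of $\cp$. Gradients of bounded stationary functions clearly belong to $\cZ$.

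Let $g_n=\nabla\chi^n\in\cZ$ converge to $g$. Sums of $g$ along cycles vanish, so $g=\nabla\chi$. Round $\chi-\chi^n$ at height $\|g-g_n\|^{1/2}/\e$. By \eqref{T} and \eqref{round}, the rescaled capacity of the new cuts is at most $C|B|\|g-g_n\|^{1/2}+o(1)$. Adding $\chi^n_\e$ and taking a diagonal sequence gives $g\in\cZ$.

If $\nabla\ell_\nu\in\cZ$, the functions $\one_{\{\ell_\nu>\chi_\e\}}$ converge to the indicator of a half-space and are locally constant off cuts of vanishing cost. Lemma \ref{l.low} gives $\varphi(\nu)=0$.
\end{proof}

A \emph{layer} is a triple $(w,z,h)$ of functions of the vertices with $0\le z\le1$ and $|w|\le h$, such that $h(x)=h(y)$ whenever $x\sim y$ and $(w(x),z(x))\ne(0,0)$. For $j\in\LL$ and $K\in\mathbb N$ let
\[
m^j_K(B)=\inf\Big\{\|\nabla^zw\|_B^2-2\la j,\nabla^zw\ra_B+K\sum_xh(x)s_x(z)\Big\},
\]
where the infimum is over layers with $h\ge K$ and with $w,z$ supported in $B^\circ$. Rational-valued layers give the same infimum. So $m_K^j$ is measurable, and almost minimizers can be chosen measurably. It is subadditive, and $-\|j\|^2_B\le m^j_K(B)\le0$. Let $\gamma_K\le0$ be its limit from Lemma \ref{l.erg}(iii). It is nondecreasing in $K$.

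\begin{lemma}\label{l.key}
If $j\perp\cZ$, then $\gamma_K\to0$ as $K\to\infty$.
\end{lemma}
\begin{proof}
Suppose that $\gamma_K<-\delta<0$ for all $K$. We construct $g\in\cZ$ with $\la j,g\ra>0$.

\medskip\noindent\textbf{Step 1.} Stationary layers.
For each $K$ choose $n_K$ and a random layer in $[0,n_K)^d$ whose expected value in the above problem is below $-\delta n_K^d$. By monotone convergence we may assume $h\le M_K$ for a deterministic $M_K$. Repeat this choice covariantly on the tiles of the grid $o+n_K\Z^d$, where the offset $o$ is uniform in $\{0,\dots,n_K-1\}^d$ and independent of $G$. We obtain a stationary layer $(w^K,z^K,h^K)$.

Put $G^K=\nabla^{z^K}w^K$, and let $g^K\in\LL$ be its average over $o$. Including the offsets in all means and norms, we have
\[
\|G^K\|^2-2\la j,g^K\ra+K\,\overline{h^Ks_x(z^K)}<-\delta .
\]
Hence
\begin{equation}\label{bds}
\|G^K\|\le2\|j\|,\qquad\overline{h^Ks_x(z^K)}\le\|j\|^2/K,\qquad\la j,g^K\ra\ge\delta/2 .
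\end{equation}
Along a subsequence $g^K\rightharpoonup g$, and $\la j,g\ra\ge\delta/2$.

The sum of $G^K$ along a cycle vanishes unless $z^K=1$ somewhere on the cycle. For cycles in a fixed cube, this event has probability tending to zero by \eqref{bds}. By the Cauchy--Schwarz inequality, the sum of $g^K$ along any measurably chosen cycle of fixed length in that cube tends to zero in $L^1(\mathbb P)$. This sum is a bounded linear function of $g^K$. So the cycle sums of $g$ vanish, and $g=\nabla\chi$.

\medskip\noindent\textbf{Step 2.} Averaging at separated scales.
Fix $n$. We argue as in the Banach--Saks theorem. Choose $K_1<\dots<K_n$ in the subsequence with
\[
K_1\ge n^2,\qquad K_{k+1}\ge6M_{K_k},\qquad|\la g^{K_k}-g,g^{K_i}-g\ra|\le1/n\quad(i\ne k).
\]
Take the corresponding layers $(w_k,z_k,h_k)$ and fields $G_k$, with independent offsets. Put
\[
e=g-\frac1n\sum_kG_k,\qquad\Lambda=|g|+\frac1n\sum_k|G_k| .
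\]
Then $\|e\|^2\le C/n$ and $\|\Lambda\|\le C$, with $C$ independent of $n$.

Fix a cube $B$, and let $B'$ be the concentric cube of twice the side. Set $w_k$ and $z_k$ equal to zero on the tiles that do not meet $B/\e$. This does not change $G_k$ on edges issuing from $B/\e$. Define
\[
X_k=\chi-\frac1n\sum_{i>k}w_i,\qquad X=X_0 ,
\]
so that $|X_k-X_i|\le h_k$ for $i<k$. We claim that for small $\e$
\begin{equation}\label{claim}
T(X;B/\e)\le4\la\kappa,|e|\ra_{B/\e}+24\sum_k\sum_{x\in B'/\e}h_k(x)s_x(z_k)+\frac{5bn}{K_1}\|\Lambda\|^2_{B'/\e}.
\end{equation}

\medskip\noindent\textbf{Step 3.} Proof of \eqref{claim}.
Let $\Theta$ equal $1$ on $[-5,5]$, vanish outside $(-6,6)$ and be affine in between. For a level $t$ put
\[
Z_{k,t}=z_k\,\Theta\Big(\frac{X_k-t}{h_k}\Big),\qquad Z_t=\max_kZ_{k,t}.
\]
Consider an edge $(x,y)$. Let $m$ be the largest index such that $z_m$ cuts it, with $m=0$ if there is none. For $k\ge m$ we have $|\nabla X_k|\le\Lambda$. If $m\ge1$, then $h_m$ has the same value at both ends.

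Suppose that the edge issues from $B/\e$. If $|\nabla X|\le2|e|$, we estimate its contribution linearly, which gives the first term of \eqref{claim}. Otherwise $m\ge1$ and $|\nabla X|\le2|\nabla X-e|\le4h_m$. If such an edge belongs to $J_t(X;B/\e)$, then $|X_m-t|\le5h_m$ at both ends, so $Z_t$ cuts it. It remains to bound $\int\cS(Z_t)\,dt$.

First, $\int Z_t(x)^2\,dt\le12\sum_kh_k(x)z_k(x)^2$. Next take any edge and $k\ge\max\{m,1\}$. Either $z_k$ vanishes at both ends, or $h_k$ agrees at both ends. In both cases
\[
\int|\nabla Z_{k,t}|^2\,dt\le24h_k(x)|\nabla z_k|^2+4\Lambda^2/K_1 .
\]
Finally, let $I$ be the set of $t$ for which some $Z_{k,t}$ with $k<m$ is nonzero at $x$ or $y$. At that endpoint $|X_k-t|\le6h_k\le h_m$, and hence $|X_m-t|\le2h_m$. Thus $|I|\le8h_m$. If $\Lambda\le3h_m$, then for $t\in I$ we have $Z_{m,t}=1$ at both ends, so $\nabla Z_t=0$. If $\Lambda>3h_m$, then $|I|\le\Lambda^2/K_1$. For $t\notin I$ we have $|\nabla Z_t|\le\max_{k\ge m}|\nabla Z_{k,t}|$. Altogether
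\[
\int|\nabla Z_t|^2\,dt\le24\sum_kh_k(x)|\nabla z_k|^2+5n\Lambda^2/K_1 .
\]
Since $s_x(Z_t)=0$ outside $B'/\e$, this proves \eqref{claim}.

\medskip\noindent\textbf{Step 4.} Conclusion.
The right-hand side of \eqref{claim} only increases if we restore the discarded tiles. Average it over the offsets and use \eqref{bds} and Lemma \ref{l.erg}(i). A.s., for each $\e$ some choice of offsets gives
\[
\e^dT(X;B/\e)\le Cn^{-1/2}|B|+o(1).
\]
Round $X$ at height $n^{-1/4}/\e$ and put $\chi_\e=X'+\frac1n\sum_kw_k$. Then $\e\|\chi_\e\|_\infty\le n^{-1/4}+o(1)$. By \eqref{round}, $\nabla\chi_\e=g$ on the edges issuing from $B/\e$, except for a set of rescaled capacity at most $Cn^{-1/4}|B|+o(1)$. A diagonal argument gives $g\in\cZ$, which contradicts $j\perp\cZ$.
\end{proof}

\begin{proposition}[Flux estimate]\label{p.flux}
Let $j\perp\cZ$, and define $\zeta\in\R^d$ by $\zeta\cdot\xi=\la j,\nabla\ell_\xi\ra$. For every $\delta>0$ there is $K_\delta$ such that a.s.\ the following holds. Let $(u_\e,z_\e)$ be tame in $O$ and let $B\Subset O$ be an open ball or cube. Let $\psi_\e$ be smooth, uniformly Lipschitz and supported in a fixed compact subset of $B$. Assume $\e\|D^2\psi_\e\|_\infty\to0$ and $|\psi_\e u_\e|\le M$. Then
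\begin{multline}\label{flux}
\limsup_{\e\to0}\Big|\la j,\psi_\e\nabla^z_\e u_\e\ra_{\e,B}+\int\tilde u_\e\,\zeta\cdot\nabla\psi_\e\Big|\\
\le\delta|B|+\delta\limsup_{\e\to0}\|\nabla^z_\e(\psi_\e u_\e)\|^2_{\e,B}+K_\delta M\limsup_{\e\to0}\cS_\e(z_\e;B).
\end{multline}
\end{proposition}
\begin{proof}
Choose $K=K_\delta$ with $\gamma_K\ge-\delta^2$. Put $w=\psi_\e u_\e\one_{(B/\e)^\circ}$, and take $z'_\e$ from Lemma \ref{l.loc}. For small $\e$ the layers $(\pm\delta w/\e,z'_\e,\delta M/\e)$ are admissible for $m_K^j(B/\e)$. Outside a thin family, $\nabla^{z'_\e}w=\nabla^{z_\e}(\psi_\e u_\e)$. Hence
\[
2\delta\big|\la j,\nabla^z_\e(\psi_\e u_\e)\ra_{\e,\R^d}\big|\le\delta^2|B|+\delta^2\|\nabla^z_\e(\psi_\e u_\e)\|_{\e,B}^2+K\delta M\cS_\e(z_\e;B)+o(1).
\]
Write $\nabla(\psi u)=\psi(x)\nabla u+u(y)\nabla\psi$. In the sum coming from the second term, exchanging $x$ and $y$ replaces $u(y)$ by $u(x)$. In that sum the edges with $\e x\notin B$ form a thin family, and the cut edges issue from a negligible set. Moreover
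\[
|\nabla_\e\psi_\e-\nabla\psi_\e(\e x)\cdot(y-x)|\le|y-x|\min\{C,o(1)|y-x|\}.
\]
So, up to $o(1)$, the sum equals $\e^d\sum_xu_\e(x)\nabla\psi_\e(\e x)\cdot q(x)$, where $q(x)=\frac12\sum_yj(x,y)(y-x)$. Since $\bar q=\zeta$, Lemma \ref{l.av} concludes the proof.
\end{proof}

\subsection{Compactness and characterization of the bulk density}
In this subsection we assume $\varphi>0$. By Lemma \ref{l.Z}, the projection onto $\cZ^\perp$ is injective on the fields $\nabla\ell_\xi$. So there are $j^1,\dots,j^d\in\cZ^\perp$ with $\la j^i,\nabla\ell_\xi\ra=\xi_i$. They are orthogonal to $\Lp$, whence $f(\xi)\ge\xi_i^2/\|j^i\|^2$ and $f$ is positive definite.

\begin{proposition}\label{p.comp}
A.s., if $(u_\e,z_\e)$ is tame in $O$, then $\tilde u_\e$ is relatively compact in $L^1_{\rm loc}(O)$. If $|u_\e|\le M$ and $\tilde u_\e\to u$, then for all open regular $A\Subset O$
\begin{equation}\label{BV}
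|Du|(A)\le CM\limsup_{\e\to0}\cS_\e(z_\e;A)+C|A|^{1/2}\limsup_{\e\to0}\|\nabla_\e^zu_\e\|_{\e,A}.
\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1.} Compactness.
Fix a cube $B\Subset O$. Let $\psi_\e$ be uniformly Lipschitz, supported in a fixed compact subset of $B$, with $\|\psi_\e\|_\infty\to0$. Apply \eqref{flux} to $j^i$ and $\psi_\e*\varrho_{\e R_\e}$, with $R_\e$ from Lemma \ref{l.av}. Let first $M\to0$ and then $\delta\to0$. Moving the mollifier onto $\tilde u_\e$, we obtain
\begin{equation}\label{cc}
\int\tilde u_\e\,\partial_i\psi_\e\to0,\qquad i=1,\dots,d.
\end{equation}
We conclude by Lipschitz truncation, as in \cite{CDM}. Along a subsequence $V_\e=\tilde u_\e-u\overset*\rightharpoonup0$ in $L^\infty(B)$ for some $u$. Since $\partial_i\psi_\e\overset*\rightharpoonup0$, \eqref{cc} also holds for $V_\e$. For $0\le\eta\in C_c^\infty(B)$ put $\Psi_\e=\eta\nabla\Delta^{-1}(\one_BV_\e)$. These fields are bounded in every $W^{1,s}$ with $1<s<\infty$. Both $\Psi_\e$ and $\Div\Psi_\e-\eta V_\e$ tend to zero uniformly.

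By \cite{AF}, for each $N\ge1$ there are $CN$-Lipschitz fields $\Psi_\e^N$ equal to $\Psi_\e$ outside a set of measure $CN^{-2}$. After truncating their values and multiplying by a fixed cut-off, they are admissible in \eqref{cc}. Since $\|\nabla\Psi_\e-\nabla\Psi^N_\e\|_{L^1}\le C/N$, we get $\limsup\int\eta V_\e^2\le C/N$. Let $N\to\infty$.

\medskip\noindent\textbf{Step 2.} Indicator functions.
Assume that $u_\e$ takes the values $0$ and $1$, that $\nabla^{z_\e}u_\e=0$ on the edges issuing from $A/\e$, and that $u=\one_E$. Let $\mu$ be a vague limit in $A$ of the measures $\cS_\e(z_\e;\cdot)$.

Let $B\Subset A$ be an open cube of side $\rho$ with $\theta:=|E\cap B|/|B|\in[2^{-d-1},1/2]$. Solve $\Div\Psi=\one_E-\theta$ in $W_0^{1,2d}(B;\R^d)$ by Bogovski\u\i's theorem \cite[Section III.3]{Gal}, and approximate. This gives $\Psi\in C_c^\infty(B;\R^d)$ with
\[
\|\Psi\|_\infty\le C\rho,\qquad\int|\nabla\Psi|^2\le C|B|,\qquad\int_E\Div\Psi\ge c|B| .
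\]
Apply \eqref{flux} to $j^i$ and $\Psi_i$ in a slightly smaller cube, and sum over $i$. We find $c|B|\le C\delta|B|+CK_\delta\rho\mu(B)$. Fixing $\delta$ small gives $|B|\le C\rho\mu(B)$.

Now let $B\Subset A$ be any open cube of side $\rho$ with $|E\cap B|\le|B|/2$. The maximal dyadic subcubes in which $E$ has density above $2^{-d-1}$ cover almost all of $E\cap B$. In each of them the density is at most $1/2$. Summing over these cubes gives $|E\cap B|\le C\rho\mu(B)$. The same applies to the complement of $E$, so $\inf_c\int_B|\one_E-c|\le C\rho\mu(B)$ for all cubes $B\Subset A$. Thus $|\nabla(\one_E*\varrho_\rho)(p)|\le C\rho^{-d}\mu(p+(-\rho,\rho)^d)$. Integrating and letting $\rho\to0$ gives $|D\one_E|(A)\le C\mu(A)$.

\medskip\noindent\textbf{Step 3.} General functions.
Let $z^t_\e$ be obtained from $z_\e$ by assigning the value $1$ to the endpoints of all uncut edges in $J_t(u_\e;A/\e)$. Then
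\[
\int_{-M}^M\cS_\e(z^t_\e;A)\,dt\le2M\cS_\e(z_\e;A)+2\la\kappa,|\nabla^z_\e u_\e|\ra_{\e,A}.
\]
For a.e.\ $t$, Step 2 along a suitable subsequence gives $|D\one_{\{u>t\}}|(A)\le C\liminf\cS_\e(z_\e^t;A)$. Fatou's lemma and the coarea formula yield \eqref{BV}.
\end{proof}

\begin{proposition}\label{p.HW}
$\cZ=\Lp$. In particular, Proposition \ref{p.flux} applies to $j_\xi$.
\end{proposition}
\begin{proof}
Let $g=\nabla\chi\in\cZ$ and $j\perp\Lp$. We show that $\la j,g\ra=0$. Fix an open cube $B$ and take $\chi_\e$ from the definition of $\cZ$. On the edges issuing from $B/\e$, the function $Y_\e=\e(\chi-\chi_\e)$ has zero gradient off cuts of vanishing cost. Let $c_\e$ be a median of $\tilde Y_\e$ on $B$.

By Proposition \ref{p.comp}, every limit point of the sets $\{\tilde Y_\e>c_\e\}$ or $\{\tilde Y_\e<c_\e\}$ has zero perimeter in $B$ and measure at most $|B|/2$. It is therefore null. By Lemma \ref{l.av}, $\{Y_\e\ne c_\e\}$ is negligible in $B$.

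Let $u_\e$ be the truncation of $\e\chi-c_\e$ at the level $\e\|\chi_\e\|_\infty$. Then $u_\e\to0$ uniformly and $|\nabla_\e u_\e|\le|g|$. Moreover $\nabla_\e u_\e=g$, except on edges issuing from a negligible set. Since $j$ is divergence-free, for $\psi\in C_c^\infty(B)$ we get
\[
0=\la j,\nabla_\e(\psi u_\e)\ra_{\e,\R^d}\longrightarrow\la j,g\ra\int\psi .\qedhere
\]
\end{proof}

\section{Stochastic homogenization: proof of Theorems \ref{t.hom} and \ref{t.iso}}\label{s.hom}
Bounded energy makes $\{v_\e<1-\eta\}$ negligible in $D$ for each $\eta>0$. Hence $\tilde v_\e\to1$, and the $\Gamma$-limit is $+\infty$ unless $v=1$.

\begin{proof}[Proof of Theorem \ref{t.hom}]
In Steps 1--5 we assume $\varphi>0$. The lower bound follows the blow-up method of \cite{FM}.

\medskip\noindent\textbf{Step 1.} Compactness and $SBV$ regularity.
Let $F_\e(u_\e,v_\e)$ be bounded. By truncation and monotone convergence, it suffices to treat uniformly bounded $u_\e$. We may set $u_\e=0$ and $v_\e=1$ outside $D/\e$. Assign the terms of $F_\e$ to the points $\e x$. Along a subsequence realizing $\liminf F_\e$, the resulting measures converge vaguely in $D$ to some $\mu$, and $\mu(D)\le\liminf F_\e(u_\e,v_\e)$.

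Fix $\eta\in(0,1)$ and put $z_\e=\min\{1,(1-v_\e)/(1-\eta)\}$. After symmetrization, the bulk weight of an edge is $\sigma_\e=(v_\e(x)^2+v_\e(y)^2)/2$. On uncut edges it is at least $\eta^2/2$. The edges from a compact subset of $D$ to the complement of $D$ form a thin family. Therefore
\begin{equation}\label{mu}
\limsup_{\e\to0}\Big(\frac{\eta^2}2\|\nabla^z_\e u_\e\|^2_{\e,K}+(1-\eta)^2\cS_\e(z_\e;K)\Big)\le\mu(K)
\end{equation}
for compact $K\subset D$. So $(u_\e,z_\e)$ is tame, and Proposition \ref{p.comp} gives compactness. Let $\tilde u_\e\to u$. By \eqref{BV}, $u\in BV(D)$.

To exclude a Cantor part we use the chain rule, following \cite{Amb}. Apply \eqref{BV} to $\sin(ku_\e)$ and $\cos(ku_\e)$, and let $A$ shrink to a compact Lebesgue-null set $N$. This gives $k|D^cu|(N)\le C\mu(N)$, with $C$ independent of $k$. Hence $D^cu=0$ and $u\in SBV(D)$.

\medskip\noindent\textbf{Step 2.} The bulk lower bound.
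Let $p_0$ be a point where $\mu$ has finite Lebesgue density and $u$ is approximately differentiable, with gradient $\xi$. Put $B=B_\rho(p_0)$. Let $u^\rho_\e$ be the truncation of $u_\e-u(p_0)$ at the level $(|\xi|+1)\rho$. Let $\psi_\rho=\psi((\cdot-p_0)/\rho)$, where $\psi\in C_c^\infty(B_1(0);[0,1])$.

Use \eqref{flux} for $j_\xi=\sum_i\xi_ij_{e_i}$. By \eqref{mu} its right-hand side is at most $C(\delta+K_\delta\rho)\rho^d$, with $C$ depending on $p_0$, $\psi$ and $\eta$. By approximate differentiability and $\zeta\cdot\xi=f(\xi)$,
\[
-\lim_{\e\to0}\int\tilde u^\rho_\e\,\zeta\cdot\nabla\psi_\rho=\rho^df(\xi)\int\psi+o(\rho^d).
\]
Since $0\le\sigma_\e\le1$, we have $\sigma_\e|\nabla_\e u_\e|^2\ge2\sigma_\e j_\xi\nabla^z_\e u^\rho_\e-j_\xi^2$. Moreover $\|(1-\sigma_\e)j_\xi\|_{\e,B}\to0$, because the sets $\{v_\e<1-\tau\}$ are negligible for all $\tau>0$. Multiply by $\psi_\rho$ and sum to get
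\[
\mu(\overline B)\ge\rho^df(\xi)\int\psi-C(\delta+K_\delta\rho)\rho^d-o(\rho^d).
\]
Let $\rho\to0$, then $\delta\to0$, then $\psi\uparrow1$. We obtain $\frac{d\mu}{dp}\ge f(\nabla u)$ a.e.

\medskip\noindent\textbf{Step 3.} The surface lower bound.
Let $p_0$ be a jump point with normal $\nu$ and traces $u^+>u^-$. Put $\mu_\rho=\rho^{1-d}\mu(\overline{B_\rho(p_0)})$. Apply Lemma \ref{l.low} to $(u_\e-u^-)/(u^+-u^-)$, truncated to $[0,1]$, with a normal $\nu'$ from a fixed countable dense set. By \eqref{mu}, as $\rho\to0$,
\[
\alpha_{d-1}\varphi(\nu')\le\frac{\mu_\rho}{(1-\eta)^2}+\frac{C(\rho\mu_\rho)^{1/2}}{\eta(u^+-u^-)}+C|\nu-\nu'|^{1/3}+o(1).
\]
Let $\rho\to0$, $\nu'\to\nu$ and $\eta\to0$. This gives $\liminf_{\rho\to0}\mu_\rho\ge\alpha_{d-1}\varphi(\nu)$. By \cite[Theorem 2.56]{AFP}, $\mu\ge\varphi(\nu_u)\Hd\llcorner S_u$. This measure and the one in Step 2 are mutually singular, so $\mu(D)\ge F(u,1)$.

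\medskip\noindent\textbf{Step 4.} A dense class.
The $\Gamma$-upper limit is lower semicontinuous, and the graph of $F$ is separable. So it suffices to prove the upper bound a.s.\ for each fixed $u\in GSBV^2(D)$, which we may take bounded. We claim that $u$ is an $L^1(D)$-limit of finite sums
\begin{equation}\label{class}
U=U_0+\sum_{k\ge1}U_k\one_{\Pi_k},\qquad U_k\in C_c^\infty(\R^d),\quad\Pi_k\text{ a half-space with normal }\nu_k,
\end{equation}
along which the upper limit of
\[
\hat F(U)=\int_Df(\nabla U)\,dp+\sum_{k\ge1}\varphi(\nu_k)\Hd(\overline D\cap\supp U_k\cap\partial\Pi_k)
\]
is at most $F(u,1)$.

By local reflection, extend $u$ to a cube $Q\Supset D$ with $\Hd(S_u\cap\partial D)=0$. By \cite[Theorem 3.1]{CT}, $u$ is an $L^1$-limit of functions $w$ with the following properties. Their gradients converge in $L^2$. The set $S_w$ is, up to an $\Hd$-null set, the trace on $Q$ of a finite union $\Gamma$ of closed $(d-1)$-simplices. Moreover $w\in W^{1,\infty}(Q\setminus\Gamma)$, and the upper limit of $\int_{\overline D\cap S_w}\varphi(\nu_w)\,d\Hd$ is at most the corresponding integral for $u$.

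Fix such a $w$, cut off near $\partial Q$. The boundaries of the simplices, and the intersections of the distinct hyperplanes $\partial\Pi_k$ containing them, lie in finitely many affine spaces of codimension two. These have zero $2$-capacity. Multiplying by a logarithmic cut-off, we may assume that $w$ vanishes near them, at an arbitrarily small cost in $L^1$ and in energy.

The jump of $w$ across $\partial\Pi_k$ is now a Lipschitz function with compact support in $\Gamma$. Extend it to a compactly supported Lipschitz function $U_k$ by a cut-off in the normal variable. Then $U_0=w-\sum_kU_k\one_{\Pi_k}$ has no jumps, so it is Lipschitz. Mollifying the $U_k$ proves the claim.

\medskip\noindent\textbf{Step 5.} Recovery sequences.
Let $U$ be as in \eqref{class}. Take $A^k_\e$ and $z^k_\e$ from Lemma \ref{l.up} with $K=\overline D\cap\supp U_k$. For bounded stationary $w_i$ and $\pi_i\in C_c^\infty(D)$, put
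\[
u_\e=U_0+\sum_kU_k\one_{A^k_\e}+\e\sum_{i=1}^d\pi_iw_i,\qquad v_\e=1-\max_kz^k_\e .
\]
Then $(\tilde u_\e,\tilde v_\e)\to(U,1)$, and the upper limit of the surface energy is at most the sum in $\hat F(U)$.

Cut edges carry no bulk energy. On an uncut edge inside $D/\e$, either $\nabla\one_{A_\e^k}=0$ or $U_k$ vanishes at both ends. So on these edges
\[
\nabla_\e u_\e=\nabla U(\e x)\cdot(y-x)+\sum_i\pi_i(\e x)\nabla w_i,
\]
up to an error that tends to zero in $\|\cdot\|_{\e,D}$. By Lemma \ref{l.erg}(i), the upper limit of the bulk energy is at most
\[
\int_D\Big\|\nabla\ell_{\nabla U(p)}+\sum_i\pi_i(p)\nabla w_i\Big\|^2dp .
\]
Let $\nabla w_i\to j_{e_i}-\nabla\ell_{e_i}$ in $\LL$ and $\pi_i\to\partial_iU$ in $L^2(D)$, where $\partial_i U$ is the approximate derivative. The integral tends to $\int_Df(\nabla U)$. This proves (a).

\medskip\noindent\textbf{Step 6.} The degenerate case.
Let $u=\Phi(\one_{\Pi_1},\dots,\one_{\Pi_n})$, where $\Phi:\{0,1\}^n\to\R$ and $\varphi$ vanishes at the normals of the $\Pi_k$. Take $A_\e^k$ and $z_\e^k$ from Lemma \ref{l.up} with $K=\overline D$. Then $u_\e=\Phi(\one_{A^1_\e},\dots,\one_{A_\e^n})$ and $v_\e=1-\max_kz^k_\e$ converge to $(u,1)$ with vanishing energy. Step functions of $p\cdot\nu$ are of this form, and a countable family of them is dense among the functions of $p\cdot\nu$. This gives the first claim in (b). A diagonal sequence for the functions $\one_{\{\sin(np\cdot\nu)>0\}}$ has vanishing energy and no convergent subsequence.
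\end{proof}

\begin{proof}[Proof of Theorem \ref{t.iso}]
Taking a centered ball $B$ in \eqref{phi} shows that $\varphi$ is constant. For the same ball, a.s.
\[
|B|f(\xi)=\lim_{\e\to0}\min\big\{\|\nabla(\ell_\xi+w)\|^2_{\e,B}:\supp w\subset(B/\e)^\circ\big\}.
\]
Indeed, the upper bound follows by testing with $w\one_{(B/\e)^\circ}$ for bounded stationary $w$. The lower bound follows from $\|g\|^2_{\e,B}\ge2\la j_\xi,g\ra_{\e,B}-\|j_\xi\|_{\e,B}^2$, since $j_\xi$ is divergence-free. Thus $f$ is rotation invariant.

If $c_2>0$ we apply Theorem \ref{t.hom}(a). If $c_2=0$, Step 6 above applies to all functions that are piecewise constant on a cubic grid. A countable family of these is dense in $L^1(D)$.
\end{proof}

\section{Examples: proof of Theorem \ref{t.ex} and Proposition \ref{p.sharp}}\label{s.ex}
Let $Q_t$ be a closed centered cube of side $2t$ with a face normal to $\nu$. A \emph{crossing} is a path with at least two edges that starts in $\{x\cdot\nu<-t\}$, ends in $\{x\cdot\nu>t\}$ and has all its other vertices in $Q_t$. Let $N_t$ be the maximal number of vertex-disjoint crossings. If $w$ is supported in $Q_t^\circ$ and $|s|<t$, each crossing contains an edge of $J_s(\ell_\nu+w;Q_t)$, up to orientation. Hence $m_\nu(Q_t)\ge2taN_t$, and
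\begin{equation}\label{cross}
\varphi(\nu)\ge a\limsup_{t\to\infty}(2t)^{1-d}\,\E N_t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.ex}]
(i) Let $n_0\ge\sqrt d$ be the least integer such that every point of $B_{10n_0}(0)$ lies within distance $n_0$ of $\cL$. By \eqref{void}, $n_0$ has exponential tails. For a vertex $x\in[0,1)^d$, convexity gives $\mathcal C(x)\subset\overline{B_{n_0}(x)}$. So $r(x)\le2n_0$ and $\deg x\le\#(\cL\cap B_{4n_0}(0))$, and H\"older's inequality yields \eqref{H}.

A connected open set is not disconnected by removing the faces of codimension two. So the cells meeting such a set are connected through $(d-1)$-dimensional faces that meet it. In particular $G$ is connected.

Tile space by blocks of side $R$ parallel to $Q_t$, where $2t=nR$, so that $Q_t$ is a union of blocks. Divide each block into $k^d$ equal cubes, with $k=\lceil8\sqrt d\rceil$. Call a block good if all these cubes meet $\cL$. By \eqref{void}, any $m$ given blocks are all bad with probability at most $\pi^m$, where $\pi=k^de^{-c(R/k)^d}$. Fix $R$ so large that $R/k\ge s$ and $\pi<1/256$.

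Extend $Q_t$ by one block at both ends in the direction $\nu$, and split it into $n^{d-2}$ planar arrays of $(n+2)\times n$ blocks. Suppose an array has fewer than $n/2$ disjoint good paths between its ends. By Menger's theorem and planar duality, it then contains a transversal self-avoiding $*$-connected path of $m\ge n$ blocks, at least half of which are bad. This has probability at most $(n+2)\sum_{m\ge n}(16\sqrt\pi)^m=o(1)$.

Given a good path, consider the open $R/8$-neighborhood of the polygon through the centers of its blocks. The cells meeting it have nuclei within $R/4$ of the polygon, and they contain a crossing. Disjoint good paths thus give disjoint crossings. So $\E N_t\ge cn^{d-1}$, and \eqref{cross} gives $\varphi(\nu)>0$.

(ii) The infinite cluster is a.s.\ unique \cite{MR}. It is ergodic and isotropic, being an equivariant function of the Poisson process. Condition \eqref{H} holds since $r\le\rho$. By \cite{Tan} (see also \cite[Theorem 1]{FaMi}), the full supercritical graph has at least $ct^{d-1}$ disjoint crossings of $[-t,t]^d$ with probability tending to one.

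Each crossing has at least $t/\rho$ vertices in the cube, for large $t$. The expected number of vertices of the cube lying in finite clusters of at least this size is $o(t^d)$. So on average only $o(t^{d-1})$ of the crossings lie outside the infinite cluster. Now use \eqref{cross} and isotropy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.sharp}]
(i) The Poisson--Delaunay graph has $c_2>0$. The Euclidean minimal spanning forest of a planar Poisson process is a.s.\ a single tree with one end \cite{Ale}. It satisfies \eqref{H}, being a subgraph of the Delaunay graph. Each of its edges separates a finite set from the rest, so all divergence-free fields vanish. Thus $c_1=0$, which forces $c_2=0$.

(ii) Let $(N_k)_{k\in\Z}$ be i.i.d.\ unbounded positive integers with all moments finite. Between the levels $\{x_d=k\}$ and $\{x_d=k+1\}$ of $\Z^d$, keep only the edges above an independent uniform coset of $N_k\Z^{d-1}$. Keep all horizontal edges. Apply Lemma \ref{l.low} to $\one_{\{x_d>k\}}$ for a fixed $k$. It gives $\varphi(e_d)\le CN_k^{1-d}$ for every $k$, so $\varphi(e_d)=0$.

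Now send one unit of flow from each vertex to the vertex above it. Route it through the retained edge of its horizontal block of side $N_k$. This defines a divergence-free field in $\LL$ whose product with $\nabla\ell_{e_d}$ is $1$. Together with the constant horizontal flows, it shows that $f$ is positive definite.

(iii) Start from the nearest-neighbor graph of $\Z^d$. For every $k\ge1$ and every lattice line parallel to $e_1$, do the following independently with probability $2^{-k}$: choose a uniform residue class modulo $2^k$ on the line, and join its consecutive points. A vertex carries edges of length $2^k$ with probability $4^{-k}$, independently in $k$. So the degree has all moments, and $r$ has all moments of order below $2$.

The subgraph with $k\le n$ satisfies Theorem \ref{t.ex}(i). On it, let $j$ equal $2^k$ on the edges of length $2^k$ pointing in the direction $e_1$, for $1\le k\le n$, extended antisymmetrically and by zero. This field is divergence-free, and $\|j\|^2=\la j,\nabla\ell_{e_1}\ra=n$. So the conductivity of the subgraph in the direction $e_1$ is at least $n$. Adding edges increases $F_\e$. By Theorem \ref{t.hom}, $\Gamma\text{-}\liminf F_\e(\ell_{e_1},1)\ge n|D|$ for every $n$.
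\end{proof}

\end{document}
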